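# Linear preservers of an inertia class: a proof of the Johnson–Pierce conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. We prove that a linear map on the $n\times n$ real symmetric or complex Hermitian matrices that sends one indefinite inertia class into itself is a congruence, up to sign and transposition. Invertibility is not assumed. This settles a conjecture of Johnson and Pierce. The same method classifies the preservers of any fixed rank $q\ge2$ on these spaces. It also extends Beasley's theorem on rank-$k$ preservers of complex $m\times n$ matrices to every infinite field, for $1<k<\min(m,n)$.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $H_n$ be the real vector space of $n\times n$ matrices over $\mathbb F$ with $A=A^*$. Let $G(r,s)\subset H_n$, where $r+s\le n$, consist of the matrices with exactly $r$ positive and $s$ negative eigenvalues. Call a linear map $L:H_n\to H_n$ *standard* if
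$$L(A)=\varepsilon SAS^*\ \text{ for all }A,\qquad\text{or}\qquad L(A)=\varepsilon SA^{T}S^*\ \text{ for all }A,\tag{1}$$
where $\varepsilon=\pm1$ and $S$ is invertible.

### Previous results

Johnson and Pierce [JP] showed that an *invertible* linear map sending $G(r,s)$ into itself is standard when $r,s\ge1$, leaving aside the case $r=s=n/2$. For $n\ge4$, that case was treated by Pierce and Rodman [PR] and Loewy [L2]. The Johnson–Pierce conjecture says that invertibility need not be assumed when $n\ge3$.

Loewy [L1] proved the conjecture for $r\ne s$. For the balanced classes $r=s$, the best result I know is that of Loewy and Pierce [LP], which requires $n\ge5r$. This leaves the range $2r\le n<5r$.

The analogous problem for rectangular matrices of a fixed rank $k$ goes back to Marcus and Moyls [MM]. Beasley [B2] solved it over $\mathbb C$. Over general fields, Beasley and Laffey [BLa] treated invertible maps, and de Seguins Pazzis [S1] treated square matrices of full rank.

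The scope of the older preserver results is quoted from memory. No proof below depends on them.

### New results

**Theorem 1.** *Let $n\ge3$, $r,s\ge1$ and $r+s\le n$. A linear map $L:H_n\to H_n$ satisfies $L(G(r,s))\subseteq G(r,s)$ if and only if it is standard, with $\varepsilon=1$ when $r\ne s$.*

The new content is the balanced case with no restriction on $n/r$. The hypotheses are sharp. The singular map $A\mapsto A-\frac12(\operatorname{tr}A)I$ preserves $G(1,1)$ when $n=2$. The map $A\mapsto(\operatorname{tr}A)B$ preserves $G(r,0)$ for any $B\in G(r,0)$.

The main ingredient is the following extremal result. Put
$$\delta=\dim_{\mathbb R}\mathbb F,\qquad D_n=\delta(n-1)+1,\qquad K_y=\{A\in H_n:Ay=0\}.$$

**Theorem 2.** *Let $n\ge3$ and $1\le k\le n/2$. A subspace $K\subseteq H_n$ of codimension at most $D_n$ is disjoint from $G(k,k)$ if and only if $n=2k$ and $K=K_y$ for some $y\ne0$.*

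We also obtain two theorems on rank.

**Theorem 3.** *Let $n\ge3$ and $2\le q\le n$. Every linear map on $H_n$ that sends matrices of rank $q$ to matrices of rank $q$ is standard.*

**Theorem 4.** *Let $\mathbb E$ be an infinite field and $1<k<\min(m,n)$. Suppose a linear map $L$ on $\mathbb E^{m\times n}$ sends matrices of rank $k$ to matrices of rank $k$. Then there are invertible $P,Q$ such that $L(A)=PAQ$, or $m=n$ and $L(A)=PA^TQ$.*

The endpoint values of $k$ cannot be included. On $\mathbb R^{2\times2}$, the singular maps
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a-d&b+c\\0&0\end{pmatrix},\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a&-c\\c&a\end{pmatrix}$$
preserve rank one and rank two, respectively.

### Method

The strategy comes from the work of Tian and Xu [TX] on semipositive matrices. They remove invertibility hypotheses by two devices.

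1. They show that $\det L(A)$ vanishes on a Zariski dense set of singular matrices. A degree bound then gives $\det L(A)=c\det A$.
2. They find the least codimension of a subspace that avoids the class, and classify the extremal subspaces.

We apply the first device to compressions of $L$ in Section 3. Theorem 2 is our version of the second. Pulling back a space of singular matrices under a preserver is also the idea of [S1].

## 2. Preliminaries

We use three known facts about matrices over an infinite field $\mathbb E$.

**(F1)** *If $\operatorname{rank}(A+tB)\le\operatorname{rank}A$ for infinitely many $t$, then $y^TBx=0$ whenever $Ax=0$ and $y^TA=0$.*

To see this, reduce to $A=I_q\oplus0$ and take the coefficient of $t$ in the minors bordering $I_q$. In particular, for Hermitian $A$ and $B$, the form of $B$ vanishes on $\ker A$.

**(F2)** (Flanders [F].) *If $p\ge k$, a subspace of $\mathbb E^{p\times k}$ with no matrix of rank $k$ has codimension at least $p$.*

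A polynomial that vanishes on a real subspace of $\mathbb C^{p\times k}$ vanishes on its complex span. Hence a real subspace of $\mathbb F^{p\times k}$ with no matrix of rank $k$ has real codimension at least $\delta p$.

**(F3)** (Beasley [B1]; see [S2, Theorem 6(a)].) *Let $n>k\ge2$. If a subspace of $\mathbb E^{k\times n}$ has codimension at most $2n-3$ and no matrix of rank $k$, then the ranges of its members lie in a common hyperplane of $\mathbb E^k$.*

Fact (F3) is needed only for Theorem 4.

Give $H_n$ the inner product $\operatorname{tr}(AB)$. For $0\ne h\in\mathbb F^n$ put
$$M_h=\{hx^*+xh^*:x\in\mathbb F^n\}=K_h^\perp .$$
The following properties are checked by a change of basis.

- $\dim M_h=D_n$, and $M_h$ consists of the matrices whose form vanishes on $h^\perp$.
- The range of every nonzero member of $M_h$ contains $h$.
- $M_h\setminus\mathbb Rhh^*\subseteq G(1,1)$, and every member of $G(1,1)$ lies in some $M_h$.
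- $\dim(M_g\cap M_h)=\delta$ when $g,h$ are linearly independent.

For $n\ge3$ we have $\delta<D_n-1$, so two distinct spaces $M_g,M_h$ never share a hyperplane. This gives:

**(F4)** *Let $n\ge3$. Every subspace of $H_n$ of dimension greater than $D_n$ contains a $D_n$-dimensional subspace not of the form $M_g$. Every subspace of dimension less than $D_n$ is contained in such a subspace.*

## 3. The determinant argument

The next proposition is related to the study of rank-nonincreasing maps in [L3, BLo]. We give a complete proof.

**Proposition 5.** *Let $L:H_n\to H_n$ be linear and $1\le q=a+b\le n$. Suppose $\operatorname{rank}L(A)\le q$ for all $A\in G(a,b)$. Then either every matrix in the image of $L$ has rank at most $q$, or $L$ has the form (1) with $S$ possibly singular.*

*Proof.* Put $p=q+1$, and assume that some $L(A_0)$ has rank at least $p$.

**Step 1: $L$ sends rank $\le q$ to rank $\le q$.** Let $R\in\mathbb F^{n\times q}$ have rank $q$. The $p\times p$ minors of $L(RXR^*)$ vanish on the nonempty open set of $X\in H_q$ with inertia $(a,b)$. So they vanish for all $X$. Every member of $H_n$ of rank at most $q$ has the form $RXR^*$.

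**Step 2: compressions scale the determinant.** For $P,R\in\mathbb F^{n\times p}$ define
$$\Phi:H_p\to H_p,\qquad \Phi(X)=P^*L(RXR^*)P.$$
By Step 1, the degree-$p$ form $f=\det\Phi$ vanishes on singular matrices. If $X$ has distinct eigenvalues, then $f(tI-X)$ vanishes at each of them, and its coefficient of $t^p$ is $f(I)$. Hence $f(tI-X)=f(I)\det(tI-X)$. By continuity,
$$\det\Phi(X)=c(P,R)\det X\quad(X\in H_p),\qquad c(P,R)=\det\big(P^*L(RR^*)P\big).\tag{2}$$

The polynomial $c$ is not identically zero. Indeed, choose $P$ with $\det(P^*L(A_0)P)\ne0$, and write the degree-$p$ form $A\mapsto\det(P^*L(A)P)$ in a basis of $H_n$ consisting of matrices $xx^*$. A monomial of this form involves at most $p$ coordinates. So the form is nonzero at a combination of at most $p$ basis matrices, and such a combination can be written as $RXR^*$.

**Step 3: $L(xx^*)$ has rank at most one.** For $E\in H_p$ we have
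$$\operatorname{rank}E=\max_X\ \deg_t\det(X+tE).\tag{3}$$
Suppose $c(P,R)\ne0$. Then (2) and (3) give $\operatorname{rank}E\le\operatorname{rank}\Phi(E)$, so $\Phi$ is bijective. Using (2) and (3) again, $\Phi$ preserves rank.

Taking $E=e_1e_1^*$ gives $\operatorname{rank}(P^*L(xx^*)P)\le1$, where $x$ is the first column of $R$. The pairs with $c(P,R)\ne0$ are dense, so this holds for all $P$ and $x$. Since $p\ge2$, we get $\operatorname{rank}L(xx^*)\le1$.

**Step 4: factorization.** Regard $Z=L(xx^*)$ as a matrix of quadratic forms over the unique factorization domain $\mathcal R=\mathbb R[x]$ or $\mathbb C[x,\bar x]$. It has rank one over the fraction field.

Let $u$ be a nonzero column of $Z$ divided by the greatest common divisor of its entries. The entries of $u$ are coprime and homogeneous of a common degree. Every vector in $\mathcal R^n$ proportional to $u$ is an $\mathcal R$-multiple of $u$. Thus $Z=uv^*$ with $v\in\mathcal R^n$. Since $Z=Z^*$, the vector $v$ is proportional to $u$. Hence $Z=g\,uu^*$ with $g=\bar g\in\mathcal R$.

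If $u$ were constant, every $L(A)$ would have rank at most one. So $u$ has degree one and $g$ is a nonzero real constant. Rescale $u$ so that $g=\varepsilon=\pm1$.

If $\mathbb F=\mathbb R$, then $u=Sx$. If $\mathbb F=\mathbb C$, write $u=S_1x+S_2\bar x$. The part of $uu^*$ of degree two in $x$ is $S_1xx^TS_2^*$. It must vanish, so $S_1=0$ or $S_2=0$. Since the matrices $xx^*$ span $H_n$, we obtain (1). ∎

**Remark 6.** Suppose $L$ has the form (1) and preserves the rank of every member of some class $G(a,b)\neq\{0\}$. Then $S$ is invertible. Otherwise, choose $A$ in the class so that the range of $A$ (or of $A^T$) contains a nonzero vector of $\ker S$. Then $\operatorname{rank}L(A)<\operatorname{rank}A$.

## 4. Subspaces that avoid a balanced class

**Lemma 7.** *Let $n\ge3$, and let $M\subseteq H_n$ be a subspace of dimension $D_n$. If $\dim(M\cap M_h)\ge\delta$ for every $h\ne0$, then $M=M_g$ for some $g$.*

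*Proof.* **All members of $M$ have rank at most two.** The semialgebraic set
$$\Gamma=\{(h,A):h\ne0,\ 0\ne A\in M\cap M_h\}$$
has dimension at least $\delta n+\delta$. We claim that the fibres of its projection to $M$ have dimension at most $2\delta-1$.

If $A$ has rank one, then $h$ lies in its range, which has real dimension $\delta\le2\delta-1$. If $A$ has rank two, take $A=\operatorname{diag}(\lambda_1,\lambda_2,0,\dots,0)$ by a unitary change of basis. Then $h=(h_1,h_2,0,\dots,0)^T$, and the form of $A$ vanishes at $(\bar h_2,-\bar h_1,0,\dots,0)^T\in h^\perp$. This is the nontrivial equation $\lambda_1|h_2|^2+\lambda_2|h_1|^2=0$ on $\mathbb F^2$, which proves the claim.

The image of $\Gamma$ therefore has dimension at least $\delta n+\delta-(2\delta-1)=D_n$. So it has an interior point in $M$. All $3\times3$ minors vanish on the image, hence on $M$.

**The ranges meet pairwise.** Two linearly independent Hermitian matrices of rank one have a sum of rank two. So the members of $M$ of rank two form a nonempty open subset of $M$, and they span $M$. Let $\mathcal P$ be the family of their ranges. Every $h$ lies in the range of a member of $M$, so the planes in $\mathcal P$ span $\mathbb F^n$. In particular, there are at least two of them.

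Let $A,B\in M$ have rank two and distinct ranges $P,P'$. By (F1), the form of $B$ vanishes on $P^\perp=\ker A$. Also $P'^\perp=\ker B$. So the form of $B$ vanishes on $P^\perp+P'^\perp=(P\cap P')^\perp$. Since $B\ne0$,
$$P\cap P'=\mathbb Fg\ \text{ for some }g\ne0,\qquad\text{and}\qquad B\in M_g.\tag{4}$$

Fix distinct $P_1,P_2\in\mathcal P$, with $P_1\cap P_2=\mathbb Fg$. Suppose every plane in $\mathcal P$ contains $g$. Each differs from $P_1$ or from $P_2$, so (4) puts every rank-two member of $M$ in $M_g$. Then $M=M_g$, as required.

**The remaining configuration is impossible.** Suppose some $P_3\in\mathcal P$ omits $g$. It meets $P_1$ and $P_2$ in distinct lines, so $P_3\subseteq P_1+P_2$. Also $P_1\cap P_2\cap P_3=0$. Any other plane in $\mathcal P$ meets these three in lines that are not all equal, so it too lies in $P_1+P_2$. Hence $n=3$.

The lines $P_1^\perp,P_2^\perp,P_3^\perp$ span $\mathbb F^3$. By (F1), every form in $M$ vanishes on each of them. After a congruence, all members of $M$ therefore have zero diagonal. Such a matrix has determinant $2\operatorname{Re}(abc)$, where $a,b,c$ are its $(1,2)$, $(2,3)$, $(3,1)$ entries.

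If $\mathbb F=\mathbb R$, then $\dim M=3$, so $a,b,c$ are arbitrary. If $\mathbb F=\mathbb C$, then $\dim M=5$, so $M$ is given by one equation $\operatorname{Re}(\alpha a+\beta b+\gamma c)=0$, say with $\alpha\ne0$. Take $b=1$ and $c=i\alpha$. The equation prescribes only $\operatorname{Re}(\alpha a)$, while $\operatorname{Re}(abc)=-\operatorname{Im}(\alpha a)$. In both cases $M$ contains a matrix of rank three, a contradiction. ∎

For a subspace $U\subseteq\mathbb F^n$, let $M|_U$ be the space of restrictions to $U$ of the forms in $M$. The next lemma is in the spirit of Green's hyperplane restriction theorem [G].

**Lemma 8.** *Let $2\le k<n$. Let $M\subseteq H_n$ be a subspace of dimension at least $D_n$ that is not of the form $M_g$. Then $\dim M|_U\ge D_k+1$ for some $k$-dimensional subspace $U$.*

*Proof.* First let $k=n-1$. By (F4) we may shrink $M$ to dimension $D_n$ while keeping the hypothesis. Lemma 7 gives $h\neq0$ with $\dim(M\cap M_h)\le\delta-1$. The kernel of restriction to $U=h^\perp$ is $M\cap M_h$, so
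$$\dim M|_U\ge D_n-\delta+1=D_{n-1}+1.$$
Since its dimension exceeds $D_{n-1}$, the space $M|_U$ again satisfies the hypothesis. Iterate down to dimension $k$. ∎

### Proof of Theorem 2

The space $K_y$ is a copy of $H_{n-1}$, so it meets $G(k,k)$ exactly when $2k<n$. It remains to show that every other $K$ of codimension at most $D_n$ meets $G(k,k)$. By (F4) we may shrink $K$ so that $M=K^\perp$ has dimension exactly $D_n$ and is not of the form $M_g$.

**Case $k\ge2$.** Choose $U$ as in Lemma 8. After a unitary change of basis, $U=\mathbb F^k\oplus0$. Let $Z$ be the space of matrices
$$\begin{pmatrix}X&Y^*\\Y&0\end{pmatrix},\qquad X\in H_k,\quad Y\in\mathbb F^{(n-k)\times k}.$$
Then $K\cap Z$ has codimension at most $D_n$ in $Z$.

Project $K\cap Z$ to its $Y$ block. The kernel is $K\cap(H_k\oplus0)$, which has codimension $\dim M|_U\ge D_k+1$ in $H_k$. So the image has real codimension at most
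$$D_n-(D_k+1)=\delta(n-k)-1$$
in $\mathbb F^{(n-k)\times k}$. Since $n-k\ge k$, (F2) gives $A\in K\cap Z$ whose block $Y$ has rank $k$.

The kernel of $A$ is $0\oplus\ker Y^*$, so $A$ has rank $2k$. Its form vanishes on a subspace of dimension $n-k$, so it has at most $k$ eigenvalues of each sign. Thus $A\in G(k,k)$.

**Case $k=1$.** We adapt Hopf's argument on commutative division algebras [H]. Suppose $K\cap G(1,1)=\varnothing$. Let $\pi:H_n\to\mathbb R^{D_n}$ be a linear map with kernel $K$.

If $x,y$ are independent and $\lambda>0$, then $xx^*-\lambda yy^*\in G(1,1)$. So at most one point $[z]$ of the projective space $\mathbb P=\mathbb P(\mathbb F^n)$ satisfies $zz^*\in K$. Let $\Omega$ be $\mathbb P$ with this point removed, if it exists. For the same reason, the smooth map
$$\psi:\Omega\to\mathbb S^{D_n-1},\qquad \psi[x]=\frac{\pi(xx^*)}{\|\pi(xx^*)\|}$$
to the unit sphere is injective.

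For $[x]\in\Omega$ we have $K\cap M_x=0$, so $\pi(M_x)=\mathbb R^{D_n}$. The derivative of $x\mapsto xx^*$ has image $M_x$. Hence $\psi$ is a submersion. Both manifolds have dimension $\delta(n-1)$, so $\psi$ is a diffeomorphism onto an open subset of the sphere.

Since $n\ge3$, the set $\Omega$ contains a projective hyperplane $\Pi$ and a projective line $\Lambda\not\subseteq\Pi$. Their images are closed submanifolds of complementary positive dimensions that meet transversally in one point. Their mod 2 intersection number is therefore $1$.

But $\psi(\Lambda)$ misses a point of the sphere, so its inclusion is homotopic to a constant map with value outside $\psi(\Pi)$. By homotopy invariance [GP, Chapter 2, §4], the intersection number is $0$. This is a contradiction. ∎

## 5. Proofs of Theorems 1 and 3

For balanced classes we prove more than Theorem 1 asserts: only the rank of the images matters.

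**Proposition 9.** *Let $n\ge3$ and $1\le k\le n/2$. If $L:H_n\to H_n$ is linear and $\operatorname{rank}L(A)=2k$ for every $A\in G(k,k)$, then $L$ is standard.*

*Proof.* By Remark 6, it suffices to show that $L$ has the form (1).

**Case $2k<n$.** By Proposition 5, we need only exclude the possibility that every member of $W=L(H_n)$ has rank at most $2k$. Suppose this holds. Since $W\ne0$, there are $x$ and $B\in W$ with $x^*Bx\ne0$. By (F1), no member of $W$ of rank $2k$ annihilates $x$. So $L^{-1}(K_x)$ is disjoint from $G(k,k)$. Its codimension is at most $D_n$, which contradicts Theorem 2.

**Case $2k=n$.** For every $x\ne0$, the space $L^{-1}(K_x)$ is disjoint from $G(k,k)$ and has codimension at most $D_n$. By Theorem 2 it equals $K_y$ for a unique point $[y]=\varphi[x]$ of $\mathbb P=\mathbb P(\mathbb F^n)$. Let $L^\dagger$ be the adjoint of $L$. Taking orthogonal complements gives
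$$L^\dagger(M_x)=M_y.\tag{5}$$
In particular, $L^\dagger$ is injective on every $M_x$.

*The map $\varphi$ is not constant.* Otherwise $L^\dagger$ would have rank $D_n$, since the spaces $M_x$ span $H_n$. Its kernel would have codimension $D_n$ and be disjoint from $G(1,1)\subseteq\bigcup_xM_x$. This contradicts the case $k=1$ of Theorem 2.

*The map $\varphi$ is injective.* Suppose $\varphi[x]=\varphi[x']=[y]$ with $[x]\ne[x']$. Choose $u$ with $\varphi[u]=[w]\ne[y]$, and put
$$N=\{uv^*+vu^*:v\in\mathbb Fx+\mathbb Fx'\}\subseteq M_u\cap(M_x+M_{x'}).$$
The real-linear map $v\mapsto uv^*+vu^*$ on $\mathbb F^n$ has kernel of dimension $\delta-1$. So $\dim N\ge\delta+1$. By (5), $L^\dagger$ maps $N$ injectively into $M_w\cap M_y$. That space has dimension $\delta$, a contradiction.

*The map $\varphi$ is surjective.* The map $[x]\mapsto M_x$ is a continuous injection of the compact space $\mathbb P$ into a Grassmannian, hence an embedding. The space $L^\dagger(M_x)$ depends continuously on $[x]$, because $L^\dagger$ is injective on each $M_x$. So $\varphi$ is continuous. Its image is closed by compactness and open by invariance of domain. Since $\mathbb P$ is connected, $\varphi$ is onto.

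Every singular $A$ lies in some $K_y$, and now $K_y=L^{-1}(K_x)$ for some $x$. So $L$ sends singular matrices to singular matrices. Its image contains invertible matrices, so Proposition 5 with $q=n-1$ gives (1). ∎

### Proof of Theorem 1

Sufficiency is Sylvester's law of inertia. For necessity, the case $r=s$ follows from Proposition 9.

For completeness we also derive Loewy's case $r\ne s$. Since $G(s,r)=-G(r,s)$, we may assume $r>s$. If $A\in G(s,s)$, then both $A$ and $-A$ lie in the closure of $G(r,s)$. So both $L(A)$ and $-L(A)$ have at most $s$ negative eigenvalues, and $\operatorname{rank}L(A)\le2s$.

The image of $L$ contains matrices of rank $r+s>2s$. By Proposition 5 and Remark 6, $L$ is standard. Since $r\ne s$, its sign is $+1$. ∎

### Proof of Theorem 3

For even $q$, apply Proposition 9. Let $q\ge3$ be odd. Write $\sigma_q(B)$ for the $q$th elementary symmetric function of the eigenvalues of $B$. Fix $R\in\mathbb F^{n\times q}$ of rank $q$. Then
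$$f(X)=\sigma_q\big(L(RXR^*)\big),\qquad X\in H_q,$$
is a real form of degree $q$ that is nonzero at every invertible $X$.

For each $X$, the polynomial $t\mapsto f(X+tI)$ has odd degree, with leading coefficient $f(I)\ne0$. It has a real root, which must also be a root of $\det(X+tI)$. The resultant in $t$ of these two polynomials is therefore identically zero, so they have a common factor. The generic symmetric or Hermitian determinant is irreducible. Hence $\det(X+tI)$ divides $f(X+tI)$, and $f=c\det$ for a constant $c$.

By continuity, $L(RXR^*)$ always has rank at most $q$. For singular $X$ we have $f(X)=0$, so its rank is at most $q-1$. Since $R$ was arbitrary, $L$ sends rank $\le q-1$ to rank $\le q-1$. Its image contains matrices of rank $q$. Proposition 5 and Remark 6 finish the proof. ∎

## 6. Proof of Theorem 4

By transposing, assume $2\le k<m\le n$. We first prove the analogue of Theorem 2.

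**Lemma 10.** *Every subspace $K\subseteq\mathbb E^{m\times n}$ of codimension at most $2n-3$ contains a matrix of rank exactly $k$.*

*Proof.* Suppose not. For a $k$-dimensional subspace $U\subseteq\mathbb E^m$, let $K(U)$ consist of the members of $K$ with range in $U$. It has codimension at most $2n-3$ in $\operatorname{Hom}(\mathbb E^n,U)$. By (F3), the ranges of its members lie in a hyperplane $U'$ of $U$.

Thus $K(U)$ has codimension at most $n-3$ in $\operatorname{Hom}(\mathbb E^n,U')$. In particular, for every nonzero $u\in U'$, the space $K$ contains a nonzero matrix $uv^T$.

Choose a $k$-dimensional $U_1$, and then a $k$-dimensional $U_2\not\supseteq U_1'$. This is possible because $U_1'\ne0$ and $k<m$. Then $U_2'\ne U_1'$, so there is $u\in U_2'\setminus U_1'$. The space $U_3=U_1'+\mathbb Eu$ has dimension $k$ and is spanned by ranges of members of $K(U_3)$. This contradicts the first paragraph. ∎

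Now let $L$ be as in Theorem 4, and let $W$ be its image.

**Step 1: $W$ contains a matrix of rank greater than $k$.** Suppose not. Choose $x,y$ such that the functional $B\mapsto y^TBx$ is nonzero on $W$. Put
$$W_1=\{B\in W:Bx=0\},\qquad W_2=\{B\in W:y^TB=0\}.$$
Each has codimension at most $n\le2n-3$ in $W$. By Lemma 10 applied to $L^{-1}(W_i)$, each $W_i$ contains a matrix $B_i$ of rank $k$.

By (F1), $Wx$ lies in the column space of $B_1$, and $y^TW$ lies in the row space of $B_2$. So each $W_i$ has codimension at most $k$ in $W$. Both lie in the hyperplane $y^TBx=0$. Hence $W_1\cap W_2$ has codimension at most $2k-1\le2n-3$.

By Lemma 10 applied to its preimage, $W_1\cap W_2$ contains a matrix of rank $k$. Now (F1) gives $y^TWx=0$, a contradiction.

**Step 2: $L(xy^T)$ has rank at most one.** Put $p=k+1$. For $U\in\mathbb E^{m\times k}$ and $V\in\mathbb E^{k\times n}$ of rank $k$, the $p\times p$ minors of $L(UV)$ vanish. Since $\mathbb E$ is infinite, they vanish as polynomials in $U,V$. So the extension of $L$ to the algebraic closure $\overline{\mathbb E}$ sends rank $\le k$ to rank $\le k$.

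Over $\overline{\mathbb E}$, consider the maps $\Phi(X)=P\,L(RXS)\,Q$ on $p\times p$ matrices, where $P,Q,R,S$ have the appropriate sizes. The form $\det\Phi$ vanishes on singular matrices. By the Nullstellensatz and the irreducibility of the determinant,
$$\det\Phi(X)=c\det X,\qquad c=\det\big(P\,L(RS)\,Q\big).$$

By Step 1, the degree-$p$ form $A\mapsto\det(PL(A)Q)$ is nonzero for some $P,Q$. It is then nonzero at a matrix with at most $p$ nonzero entries, and such a matrix can be written as $RS$. So $c$ is a nonzero polynomial in $P,Q,R,S$.

Formula (3) also holds for arbitrary square matrices. As in Proposition 5, $\Phi$ therefore preserves rank whenever $c\ne0$. By Zariski density, $PL(xy^T)Q$ has rank at most one for all $P,Q,x,y$. Hence so does $L(xy^T)$.

**Step 3: factorization.** Over the unique factorization domain $\mathbb E[x,y]$, write $L(xy^T)=uv^T$, where $u$ is a nonzero column divided by the greatest common divisor of its entries. The vectors $u,v$ are bihomogeneous in $(x,y)$, and their bidegrees add up to $(1,1)$.

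Neither is constant, since otherwise every member of $W$ would have rank at most one. So one is linear in $x$ and the other is linear in $y$. This gives $L(A)=PAQ$ or $L(A)=PA^TQ$ for some matrices $P,Q$ over $\mathbb E$.

As in Remark 6, preservation of rank $k$ forces $P$ and $Q^T$ to be injective. In the first case they are square, hence invertible. In the second case $P$ and $Q$ are $m\times n$, so $m=n$ and again both are invertible. ∎
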